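\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Hol}{\text{\rm -H\"{o}l}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\btx}{\tilde{\mathbf{x}}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Lie bracket drift from a single ODE estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friz and Oberhauser showed that perturbing a rough driving signal on level $N$ adds to the differential equation a drift made of $N$-fold Lie brackets of the vector fields. We give a short proof, including existence and uniqueness for the equations involved, that assumes no result on rough differential equations. It rests on one estimate for ODEs with bounded forcing. Applied to a solution, this estimate gives the Euler expansion. Applied to the normalized difference of two solutions, it gives stability. All H\"{o}lder exponents and all levels are covered, and the drift need only be bounded and Lipschitz.
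\end{abstract}

\keywords{Rough paths, Wong--Zakai approximation, iterated Lie brackets, Davie's lemma}
\maketitle

\section{Preliminaries}

\subsection{Rough differential equations}\label{sec:rde}

We write tensor polynomials over $\R^d$ as $g=\sum_w g^we_w$, where $w=(i_1,\dots,i_k)$ runs over words and $e_w=e_{i_1}\otimes\dots\otimes e_{i_k}$. The step-$m$ signature $S_m(x)_{s,t}$ of a Lipschitz path $x$ in $\R^d$ has constant term $1$ and coordinates
\[
S_m(x)^w_{s,t}=\int_{s<r_1<\dots<r_k<t}\dd x^{i_1}_{r_1}\cdots\dd x^{i_k}_{r_k},\qquad 1\le k\le m.
\]
Its coordinates of higher degree are set to zero, so that signatures of different steps can be subtracted. The step-$m$ signatures form a group $G^m(\R^d)$ under the truncated tensor product, which corresponds to concatenation of paths. The Carnot--Carath\'{e}odory norm $\|g\|$ is the least length of a path with signature $g$, and a minimizer is called a geodesic. This norm is subadditive, induces the usual topology, and satisfies $|g^w|\le\|g\|^{|w|}$. See \cite[Chapter 7]{FV10} for these facts.

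Let $\alpha\in(0,1]$ and let $m=[1/\alpha]$ be the integer part of $1/\alpha$. A weak geometric $\alpha$-H\"{o}lder rough path is a map $\bx:[0,T]\to G^m(\R^d)$ with $\bx_0=1$ whose increments $\bx_{s,t}=\bx_s^{-1}\otimes\bx_t$ satisfy
\[
\|\bx\|_{\alpha\Hol}=\sup_{s<t}\frac{\|\bx_{s,t}\|}{(t-s)^\alpha}<\infty .
\]
We say that Lipschitz paths $x^n$ \emph{approximate} $\bx$ if
\[
\sup_n\|S_m(x^n)\|_{\alpha\Hol}<\infty\quad\text{and}\quad S_m(x^n)_{s,t}\to\bx_{s,t}\ \text{ for all }s\le t.
\]
Such paths exist: concatenate constant speed geodesics for the increments of $\bx$ between the times $jT/n$. The signature then agrees with $\bx$ at these times, and its H\"{o}lder norm is at most $3\|\bx\|_{\alpha\Hol}$.

A map is in $\Lip^\gamma$, where $\gamma=j+\kappa$ with $j$ an integer and $0<\kappa\le1$, if it and its first $j$ derivatives are bounded and the $j$th derivative is $\kappa$-H\"{o}lder. Let $V_0$ and $V=(V_1,\dots,V_d)$ be $\Lip^1$ vector fields on $\R^e$. We use the notion of solution from \cite[Definition 1]{FO}.

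\begin{definition}\label{def:sol}
A solution of the rough differential equation (RDE) $\dd y=V_0(y)\,\dd t+V(y)\,\dd\bx$ started at $y_0$ is a uniform limit point of the solutions of the ODEs $\dd y^n=V_0(y^n)\,\dd t+V(y^n)\,\dd x^n$, $y^n_0=y_0$, for some sequence $(x^n)$ approximating $\bx$.
\end{definition}

To define perturbations above level $m$ one needs the Lyons lift \cite[Theorem 2.2.1]{L98}, \cite[Section 9.1]{FV10}. For $N\ge m$ there is a unique $\alpha$-H\"{o}lder path $S_N(\bx)$ in $G^N(\R^d)$ that starts at $1$ and projects to $\bx$, and $\|S_N(\bx)\|_{\alpha\Hol}\le C_{N,\alpha}\|\bx\|_{\alpha\Hol}$.

\subsection{Perturbed signals and earlier proofs}

McShane \cite{M72} and Sussmann \cite{S91} found approximations of Brownian motion for which the limiting equation is the Stratonovich one with an extra drift of Lie brackets. The main theorem of Friz and Oberhauser \cite[Theorem 2]{FO} explains this pathwise. If $\bv$ is a homogeneous Lie polynomial of degree $N$, then replacing $\bx_t$ by $S_N(\bx)_t\otimes\exp(t\bv)$ has the same effect as adding the corresponding bracket of $V_1,\dots,V_d$ to $V_0$. This is Theorem \ref{thm:main} below.

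It is easy to see that the two equations have the same Euler scheme up to $o(t-s)$. The work lies in showing that this scheme determines the solution when $V_0$ is only Lipschitz. The proof in \cite{FO} starts from the theory without drift: the universal limit theorem, the Euler estimates of \cite{FV08}, and bounds and convergence for the flow and its inverse Jacobian. It then brings in the drift by a Doss--Sussmann transformation. The treatment in \cite[Sections 12.1--12.2]{FV10} extends to equations with drift both the estimates for one solution and the separate estimates for the difference of two. Bailleul's construction of flows \cite{B15} likewise runs one induction for the maps and a second for their derivatives. The algebraic account of general translations in \cite{BCFP} quotes the Euler estimate for RDEs, and \cite{BFPP} develops it for smooth rough paths.

Here we treat the drift as a given forcing term of which only a bound is known. The resulting estimate applies unchanged to the normalized difference of two solutions, because a difference quotient of a Lipschitz drift is again bounded. No second induction is needed, and no Jacobians or changes of variables appear. We then compare the two equations before passing to the limit, so that existence, uniqueness and the drift formula all come from one telescoping sum.

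The ingredients have known origins. Proposition \ref{prop:forcing} is Davie's lemma \cite{D08}, proved by the geodesic method of Friz and Victoir (\cite[Lemma 16]{FV08}, \cite[Lemma 10.7]{FV10}), with a forcing term added. Regarding two solutions and their rescaled difference as one system is a device from Lyons' proof of the universal limit theorem (\cite{L98}, \cite[Chapter 5]{LCL}). The telescoping sum is the classical one for one-step methods and is also used in \cite{FO}. Our contribution is the shorter route obtained by combining them in this way. The whole proof is in Sections \ref{sec:drift} and \ref{sec:main}. Section \ref{sec:approx} adds the application to non-standard approximations.

\section{Equations with drift: the forcing approach}\label{sec:drift}

Fix $\alpha\in(0,1]$, $m=[1/\alpha]$, and $\gamma>1/\alpha$ with $\gamma\ge2$. Lowering $\gamma$ if necessary, we assume in this section that $\gamma\le m+1$. Then
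\[
\theta:=\gamma\alpha\quad\text{satisfies}\quad 1<\theta\le1+\alpha\le2 .
\]
Let $x:[0,T]\to\R^d$ be a Lipschitz path with $\|S_m(x)\|_{\alpha\Hol}\le K$. Constants may depend on $\alpha,\gamma,K,T$, the dimensions and the norms of the vector fields. They do not depend on the Lipschitz constant of $x$ or on starting points. For paths in a vector space we write $y_{s,t}=y_t-y_s$.

\subsection{Preliminaries on ODEs}

Let $U=(U_1,\dots,U_d)$ be $\Lip^{\gamma-1}$ vector fields on a Euclidean space, viewed as differential operators, and let $I$ be the identity map. Put $U_w=U_{i_1}\cdots U_{i_k}$. The Euler increment
\[
\E_U(a,g)=\sum_{w\neq\emptyset}g^w\,U_wI(a)
\]
is linear in $g$. For a Lipschitz path $\xi$ of length $\ell\le1$, let $\mu_\xi(a)$ be the endpoint of the solution of $\dd y=U(y)\,\dd\xi$ started at $a$. Then
\begin{align}
&\mu_\xi-I\ \text{ has Lipschitz constant at most }C\ell,\label{eq:gronwall}\\
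&|\mu_\xi(a)-a-\E_U(a,S_m(\xi))|\le C\ell^\gamma.\label{eq:taylor}
\end{align}
The first statement follows from Gronwall's lemma. For the second, $m$ applications of the chain rule express the error as
\[
\sum_{|w|=m}\int_{r_1<\dots<r_m}\bigl(U_wI(y_{r_1})-U_wI(a)\bigr)\,\dd\xi^{i_1}_{r_1}\cdots\dd\xi^{i_m}_{r_m},
\]
where $U_wI$ is $(\gamma-m)$-H\"{o}lder and $|y_{r_1}-a|\le C\ell$.

\subsection{Euler estimate with forcing}

\begin{proposition}\label{prop:forcing}
Let $U\in\Lip^{\gamma-1}$, let $h$ be a Lipschitz path with $|\dot h|\le B$, and let $y$ solve $\dd y=U(y)\,\dd x+\dd h$ on an interval $J\subset[0,T]$. There are constants $C,\delta_0>0$, depending also on $B$, such that for $s,t\in J$ with $0<t-s\le\delta_0$,
\[
|y_{s,t}-\E_U(y_s,S_m(x)_{s,t})-h_{s,t}|\le C(t-s)^\theta .
\]
In particular, $|y_{s,t}|\le C(t-s)^\alpha$.
\end{proposition}

\begin{proof}
Take $\delta_0\le1$ with $2K\delta_0^\alpha\le1$, and write $\delta=t-s$. Let $\mu_{s,t}=\mu_\xi$, where $\xi$ is a geodesic for $S_m(x)_{s,t}$. Its length is at most $K\delta^\alpha$. By \eqref{eq:taylor}, it suffices to bound
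\[
M=\sup_{0<t-s\le\delta_0}\frac{|R_{s,t}|}{(t-s)^\theta},\qquad R_{s,t}=y_t-\mu_{s,t}(y_s)-h_{s,t}.
\]
First, $M$ is finite. Indeed, $\xi$ has increment $x_{s,t}$ and is no longer than $x|_{[s,t]}$, so both $y_{s,t}-h_{s,t}$ and $\mu_{s,t}(y_s)-y_s$ equal $U(y_s)x_{s,t}+O(\delta^2)$. Only here may the implied constant depend on the Lipschitz constant of $x$.

Let $r$ be the midpoint of $[s,t]$ and put $a=\mu_{s,r}(y_s)$. Then
\[
R_{s,t}-R_{s,r}-R_{r,t}
=\bigl[(\mu_{r,t}-I)(y_r)-(\mu_{r,t}-I)(a)\bigr]+\bigl[\mu_{r,t}(a)-\mu_{s,t}(y_s)\bigr].
\]
Since $y_r-a=R_{s,r}+h_{s,r}$, the first bracket is at most $C\delta^\alpha(|R_{s,r}|+B\delta)$ in norm, by \eqref{eq:gronwall}. The second compares two ODE solutions started at $y_s$. Their drivers have the same signature $S_m(x)_{s,t}$ and length at most $2K\delta^\alpha$, so by \eqref{eq:taylor} it is at most $C\delta^\theta$. As $\theta\le1+\alpha$, we obtain
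\[
M\le2^{-\theta}(2+C\delta_0^\alpha)M+C,
\]
with $C$ independent of $\delta_0$. Since $\theta>1$, we can fix $\delta_0$ so that the coefficient of $M$ on the right is less than $1$. This bounds $M$.
\end{proof}

\subsection{Euler scheme and stability for ODEs with drift}

\begin{proposition}\label{prop:drift}
Let $b\in\Lip^1$ and $V\in\Lip^\gamma$. There are constants $C,L,\delta_0>0$ such that any solutions $y,y'$ of $\dd y=b(y)\,\dd t+V(y)\,\dd x$ on $[s,T]$ satisfy the following.
\begin{enumerate}
\item[(i)] For $0<t-s\le\delta_0$ we have $|y_{s,t}|\le C(t-s)^\alpha$ and
\[
|y_{s,t}-\E_V(y_s,S_m(x)_{s,t})-(t-s)b(y_s)|\le C(t-s)^\theta .
\]
\item[(ii)] For all $t\in[s,T]$ we have $|y_t-y'_t|\le L|y_s-y'_s|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Apply Proposition \ref{prop:forcing} with $U=V$ and $\dot h=b(y)$. The H\"{o}lder bound on $y$ gives $|h_{s,t}-(t-s)b(y_s)|\le C(t-s)^{1+\alpha}$.

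(ii) We may assume $\varepsilon=|y_s-y'_s|>0$. Put $u=(y-y')/\varepsilon$, so that $|u_s|=1$. We have $V_i(y)-V_i(y')=A_i(y,y')(y-y')$, where
\[
A_i(y,y')=\int_0^1DV_i\bigl(\lambda y+(1-\lambda)y'\bigr)\,\dd\lambda
\]
is in $\Lip^{\gamma-1}$. Fix a smooth compactly supported $\chi:\R^e\to\R^e$ with $\chi(u)=u$ for $|u|\le2$. As long as $|u|\le2$, the triple $Y=(y,y',u)$ solves $\dd Y=U(Y)\,\dd x+\dd h$ with
\[
U_i(Y)=\bigl(V_i(y),\,V_i(y'),\,A_i(y,y')\chi(u)\bigr),\qquad
\dot h=\Bigl(b(y),\,b(y'),\,\frac{b(y)-b(y')}{\varepsilon}\Bigr).
\]
The fields $U_i\in\Lip^{\gamma-1}$ do not depend on $\varepsilon$, and $|\dot h|\le4|b|_{\Lip^1}$. By Proposition \ref{prop:forcing}, $|u_t|\le1+C(t-s)^\alpha$ for $t-s\le\delta_0$, up to the first time $|u|$ reaches $2$. Choose $0<\delta_1\le\delta_0$ with $C\delta_1^\alpha<1$. Then $|u|$ cannot reach $2$ within time $\delta_1$. So the distance between two solutions at most doubles on any interval of length $\delta_1$, and we can take $L=2^{1+T/\delta_1}$.
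\end{proof}

\section{Applications}

\subsection{The drift produced by a perturbation}\label{sec:main}

Below, $o(t-s)$ refers to the Euclidean norm on tensors and is uniform in $s,t$.

\begin{theorem}[{\cite[Theorem 2]{FO}}]\label{thm:main}
Let $\bx$ be a weak geometric $\alpha$-H\"{o}lder rough path, let $N\ge2$, and let
\[
\bv=\sum_{i_1,\dots,i_N}c^{i_1,\dots,i_N}\,[e_{i_1},[\dots,[e_{i_{N-1}},e_{i_N}]\dots]]
\]
be a homogeneous Lie polynomial of degree $N$. Put $\tilde\alpha=\min(\alpha,1/N)$ and $\tilde m=[1/\tilde\alpha]$. Let $\btx$ be a weak geometric $\tilde\alpha$-H\"{o}lder rough path with
\begin{equation}\label{eq:pert}
\btx_{s,t}=\exp\bigl(\log S_{\tilde m}(\bx)_{s,t}+(t-s)\bv\bigr)+o(t-s).
\end{equation}
Assume $V_0\in\Lip^1$ and $V\in\Lip^\gamma$ with $\gamma>\max(1/\alpha,N)$, and set
\[
W=\sum_{i_1,\dots,i_N}c^{i_1,\dots,i_N}\,[V_{i_1},[\dots,[V_{i_{N-1}},V_{i_N}]\dots]].
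\]
Then for every starting point $y_0=z_0\in\R^e$, each of the equations
\begin{align}
\dd y&=V_0(y)\,\dd t+V(y)\,\dd\btx,\label{eq:y}\\
\dd z&=(V_0+W)(z)\,\dd t+V(z)\,\dd\bx\label{eq:z}
\end{align}
has exactly one solution, and $y=z$.
\end{theorem}

\begin{remark}\label{rem:reading}
In \cite{FO} the perturbed path takes values in $G^N(\R^d)$, which is the case $N\ge[1/\alpha]$. Then $\tilde m=N$, the element $\bv$ is central, and $\btx_t=S_N(\bx)_t\otimes\exp(t\bv)$ satisfies \eqref{eq:pert} with no error term. It is $\tilde\alpha$-H\"{o}lder because $\|\exp(t\bv)\|=t^{1/N}\|\exp\bv\|$. The error term lets us include $N<[1/\alpha]$, where the exponential is only almost multiplicative; see \cite[Remark 2.17]{BFPP} and \cite{GL} for such perturbations.

The statement in \cite{FO} assumes $V\in\Lip^{\gamma+1}$, which is stronger than our hypothesis. We read its $\bv t$ as $(t-s)\bv$, and the index $[1/\alpha]$ in its formula for $W$ as $N$. Our $W$ equals $\sum_w\bv^wV_wI$, the vector field that occurs in its proof.
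\end{remark}

All three assertions follow from one comparison of ODEs.

\begin{lemma}\label{lem:compare}
Let $\bx,\btx$ be weak geometric rough paths with any H\"{o}lder exponents $\alpha,\tilde\alpha\in(0,1]$, and put $m=[1/\alpha]$, $\tilde m=[1/\tilde\alpha]$. Suppose that
\begin{equation}\label{eq:germ}
\btx_{s,t}-\bx_{s,t}=(t-s)\bv+o(t-s)
\end{equation}
for a tensor polynomial $\bv$ of degree at most $\max(m,\tilde m)$. Let $b\in\Lip^1$ and $V\in\Lip^\gamma$, where $\gamma\ge2$ and $\gamma>\max(1/\alpha,1/\tilde\alpha)$, and put $W=\E_V(\cdot,\bv)$. If $(x^n)$ approximates $\bx$ and $(\tilde x^n)$ approximates $\btx$, then the solutions of
\[
\dd y^n=b(y^n)\,\dd t+V(y^n)\,\dd\tilde x^n,\qquad
\dd z^n=(b+W)(z^n)\,\dd t+V(z^n)\,\dd x^n
\]
started at $y_0$ satisfy $|y^n_t-z^n_t|\to0$, uniformly in $t$ and $y_0$.
\end{lemma}

\begin{proof}
For $|w|\le\max(m,\tilde m)<\gamma$ we have $V_wI\in\Lip^1$. Hence $W\in\Lip^1$, and Proposition \ref{prop:drift} applies to both equations with constants independent of $n$. Let $\theta>1$ be the smaller of the two exponents it provides. Take $\delta>0$ small with $T/\delta$ an integer, and put $t_i=i\delta$.

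Let $\Phi^n_{t\leftarrow s}$ be the flow of the second equation. As $i$ runs from $0$ to $k$, the points $\Phi^n_{t_k\leftarrow t_i}(y^n_{t_i})$ lead from $z^n_{t_k}$ to $y^n_{t_k}$. So Proposition \ref{prop:drift}(ii) gives
\[
|y^n_{t_k}-z^n_{t_k}|\le L\sum_{i<k}\bigl|y^n_{t_{i+1}}-\Phi^n_{t_{i+1}\leftarrow t_i}(y^n_{t_i})\bigr|.
\]
Expand both terms of the $i$th difference at $y^n_{t_i}$ by Proposition \ref{prop:drift}(i). The terms containing $b$ cancel, and by linearity what remains is
\[
\E_V(y^n_{t_i},\Delta^n_i)+O(\delta^\theta),\qquad
\Delta^n_i=S_{\tilde m}(\tilde x^n)_{t_i,t_{i+1}}-S_m(x^n)_{t_i,t_{i+1}}-\delta\bv .
\]
Using the H\"{o}lder bounds between the times $t_i$, we get
\[
\sup_{t,y_0}|y^n_t-z^n_t|\le C\sum_{i<T/\delta}\bigl(|\Delta^n_i|+\delta^\theta\bigr)+C\delta^{\min(\alpha,\tilde\alpha)} .
\]
By \eqref{eq:germ}, $\lim_n\Delta^n_i=o(\delta)$ uniformly in $i$. Let $n\to\infty$ and then $\delta\to0$.
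\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The substitution $e_w\mapsto V_w$ turns tensor products into compositions of operators, and hence commutators into Lie brackets. Therefore $W=\E_V(\cdot,\bv)$, and $W\in\Lip^1$.

Apply Lemma \ref{lem:compare} with zero perturbation to either of \eqref{eq:y} and \eqref{eq:z}. It shows that the ODE solutions along any two approximating sequences have difference tending to zero. Taking two subsequences of one sequence, we see that the ODE solutions are uniformly Cauchy. They therefore converge, and the limit does not depend on the sequence. This proves existence and uniqueness.

It remains to check \eqref{eq:germ}, since the lemma then gives $y=z$. Expand the exponential in \eqref{eq:pert}. The terms without $\bv$ sum to $S_{\tilde m}(\bx)_{s,t}$. Apart from $(t-s)\bv$ itself, every other term contains $(t-s)\bv$ and a further factor of size $O((t-s)^\alpha)$. Finally, $S_{\tilde m}(\bx)_{s,t}$ differs from $\bx_{s,t}$ only in degrees $k>1/\alpha$, where its coordinates are $O((t-s)^{k\alpha})=o(t-s)$.
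\end{proof}

\subsection{Non-standard approximations}\label{sec:approx}

Theorem \ref{thm:main} is applied to concrete approximations through the convergence criterion \cite[Theorem 1]{FO}. We include the criterion for completeness. Its H\"{o}lder bound is obtained as in \cite{FO}, and convergence then follows from equicontinuity.

Let $\alpha,\beta\in(0,1]$, $\rho=\min(\alpha,\beta)$ and $N\ge[1/\rho]$. Let $\bx$ be a weak geometric $\alpha$-H\"{o}lder rough path with first level $x$. Assume that the piecewise linear interpolations $x^{D_n}$ along dissections $D_n$ of $[0,T]$ approximate $\bx$, and put $K=\sup_n\|S_{[1/\alpha]}(x^{D_n})\|_{\alpha\Hol}$.

\begin{theorem}\label{thm:criterion}
Let $x^n$ be Lipschitz paths such that $\bp^n_t=S_N(x^n)_{0,t}\otimes S_N(x^{D_n})_{0,t}^{-1}$ is central in $G^N(\R^d)$ for $t\in D_n$. Assume that, for every interval $J$ of $D_n$ and all $s<t$ in $D_n$,
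\[
|x^n|_{1\Hol;J}\le c_1|x^{D_n}|_{1\Hol;J}+c_2|J|^{\beta-1},\qquad
\|\bp^n_{s,t}\|\le c_3(t-s)^\beta .
\]
\begin{enumerate}
\item[(i)] For all $s<t$ in $[0,T]$,
\[
\|S_N(x^n)_{s,t}\|\le\bigl(2c_1\|\bx\|_{\alpha\Hol}+C_{N,\alpha}K\bigr)(t-s)^\alpha+(2c_2+c_3)(t-s)^\beta .
\]
\item[(ii)] If moreover $\bigcup_nD_n$ is dense and $\bp^n$ converges at each of its points, then $\bp^n$ converges uniformly to a central path $\bp$, and $S_N(x^n)\to S_N(\bx)\otimes\bp$ uniformly. If the mesh of $D_n$ tends to zero, $\bp$ is $\beta$-H\"{o}lder.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $X^n=S_N(x^n)$ and $Y^n=S_N(x^{D_n})$. The bound for the Lyons lift gives $\|Y^n\|_{\alpha\Hol}\le C_{N,\alpha}K$.

(i) If $s,t$ lie in one interval of $D_n$, then $\|X^n_{s,t}\|$ is at most the length of $x^n|_{[s,t]}$, hence at most $c_1\|\bx\|_{\alpha\Hol}(t-s)^\alpha+c_2(t-s)^\beta$. If $s,t\in D_n$, then $X^n_{s,t}=Y^n_{s,t}\otimes\bp^n_{s,t}$ by centrality. In general, split $[s,t]$ at its first and last point of $D_n$ and use subadditivity.

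(ii) Every uniform limit point of $(Y^n)$ is an $\alpha$-H\"{o}lder lift of $\bx$, so $Y^n\to S_N(\bx)$ uniformly by Arzel\`{a}--Ascoli. The paths $X^n=\bp^n\otimes Y^n$ are equicontinuous by (i) and converge on a dense set. Hence they converge uniformly, and so do the $\bp^n$. The limit $\bp$ is central because $\bigcup_{n\ge k}D_n$ is dense for every $k$. If the mesh tends to zero, the bound on $\|\bp^n_{s,t}\|$ passes to the limit for all $s<t$.
\end{proof}

\begin{corollary}
In the setting of Theorem \ref{thm:criterion}(ii), suppose that $N=[1/\rho]\ge2$ and $\bp_t=\exp(t\bv)$, with $\bv$ as in Theorem \ref{thm:main}. Let $V_0\in\Lip^1$ and $V\in\Lip^\gamma$ with $\gamma>1/\rho$. Then the solutions of $\dd y^n=V_0(y^n)\,\dd t+V(y^n)\,\dd x^n$ converge to the solution of \eqref{eq:z}, uniformly in time and in the starting point.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:criterion}, $(x^n)$ approximates the $\rho$-H\"{o}lder rough path $S_N(\bx)\otimes\bp$, which satisfies \eqref{eq:germ}. By Lemma \ref{lem:compare}, $y^n$ has the same limit as the ODE approximations of \eqref{eq:z}, and all the convergences are uniform in $t$ and $y_0$.
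\end{proof}

\end{document}
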